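\documentclass[reprint,amsmath,amssymb,aps,floatfix]{revtex4-2}
\usepackage{amsthm,algorithm,algpseudocode,booktabs,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\ez}{\varepsilon_0}
\newcommand{\II}{\mathcal{I}}

\begin{document}

\title{Optimal Sequential Sampling of Constrained Theory Spaces:\\ Exact Posteriors and an Application to the pMSSM}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how many model evaluations are needed to draw $M$ posterior samples from a narrowly constrained theory space in $R$ sequential rounds, and give an algorithm that attains this number with exact, independent samples. For observables with $s$ derivatives and a prior efficiency $\ez$, the optimal cost at fixed $M$ and $R$ scales as $\ez^{-1/(1+s+\dots+s^R)}$. We prove that methods which train a proposal and then filter its draws, including sequential neural ratio estimation and iterated normalizing flows, cannot in general match this scaling. With the dimensions of a recent supersymmetric scan and $s=2$, their worst-case cost grows at least as $\ez^{-2/3}$ for any number of rounds, against $\ez^{-1/63}$ for five rounds of our algorithm. All results are analytic.
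\end{abstract}

\maketitle

\section{Introduction}

Testing a theory beyond the Standard Model requires finding the parameters that reproduce what has been measured. In the phenomenological minimal supersymmetric standard model (pMSSM), the Higgs mass, the dark matter relic density and the muon anomalous magnetic moment confine these parameters to a thin region, and a scan of the prior wastes nearly all of its model evaluations.

Morrison, Profumo, Smyth and Tamanas~\cite{source} attacked this problem with sequential neural ratio estimation (SNRE)~\cite{snre}. They found that dividing the training into rounds produced viable points up to three times faster than a single round. In their final scan, 179 of 96,000 proposed points passed the cuts. They also noted that the learned posterior need not converge to the true one.

Machine-learning scans have advanced considerably since the flows of Ref.~\cite{hollingsworth}. Neural posterior estimation reaches efficiencies above 99\% in a five-parameter scan with comparatively loose constraints~\cite{chatterjee}. The strongest pMSSM result known to us is that of Baretz, Hollingsworth and Whiteson~\cite{baretz}, whose iterated flows reach 86\% under seven constraints, in a campaign of $1.7\times10^8$ evaluations. These authors describe the present choice as one between optimizers and active searches (e.g., \cite{souza,diaz}), which are cheap but biased, and learned distributions, which need large training sets. Neither approach guarantees the distribution of its output, and it has not been known how much sequential rounds can gain.

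In this work, we give an algorithm, sequential lattice refinement (SLR), whose samples are exact and independent. We prove that (i) its cost is optimal among all algorithms for every sample size and every fixed number of rounds; (ii) a version of it has a cost at most polynomial in the number of parameters, for a fixed number of narrow constraints; and (iii) it beats every faithful learned proposal by a power of the prior efficiency, in the worst case, unless the requested sample is very large. These are statements about scaling. We have run no scan, and we do not claim a measured speedup over Refs.~\cite{source,baretz}.

Several ingredients have precedents. Solving constraints for some of the parameters is familiar from supersymmetric fits~\cite{allanach}, optimization Monte Carlo~\cite{omc} and manifold Markov chains~\cite{zappa}. Breiding and Marigliano~\cite{breiding} combine random slices with rejection to sample algebraic manifolds given by known equations. Bachoc, Cesari and Gerchinovitz~\cite{bachoc} use interpolation and refinement to approximate an entire level set. Randomly shifted lattices~\cite{cranley} and the limits of sequential and parallel root finding~\cite{brent,gal} are classical. Evaluation counts for exact sampling of a fixed density appear in Refs.~\cite{devroye,achddou}, and nested hard instances in work on batched optimization~\cite{duchi} (see also \cite{loginov}). To our knowledge, the sampler, the joint dependence on sample size, window width and rounds, and the separation from learned proposals are new.

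The paper proceeds as follows: \S~\ref{sec:method} describes the sampling problem and SLR; \S~\ref{sec:regular} specifies the simulators to which it applies; \S~\ref{sec:benefits} gives the optimal benefit from sequential rounds; \S~\ref{sec:pmssm} specializes to the pMSSM; and \S~\ref{sec:conclusion} concludes. Proofs are in the appendices.

\section{Simulation-Based Sampling}
\label{sec:method}

We rescale the parameters so that the prior is uniform on $\Theta=[0,1]^d$. A call to the simulator at $\theta$ returns $k$ narrowly constrained observables $X(\theta)\in\mathbb{R}^k$, with $1\le k<d$, and a factor $b(\theta)\in[0,1]$. This factor holds all remaining constraints, such as direct detection limits or a failed spectrum calculation. Both functions are measurable.

We shift and rescale $X$ so that the measured value is zero and the cuts read $|X|\le\tau$. Throughout, $|\cdot|$ is the maximum norm. The target is the posterior after cuts,
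\begin{equation}
\pi(\theta)=\frac{w(\theta)}{Z},\qquad w(\theta)=b(\theta)\,g\big(X(\theta)/\tau\big),
\end{equation}
where $g$ is a known function with values in $[0,1]$ that vanishes outside $[-1,1]^k$. A Gaussian likelihood with $3\sigma$ cuts, as in Ref.~\cite{source}, has $g(x)=\exp(-\frac92\sum_ix_i^2)$ inside that cube. We call $\theta$ \emph{viable} if $w(\theta)>0$, and write
\begin{equation}
m=d-k,\qquad \ez=\tau^k .
\end{equation}
For the simulators of \S~\ref{sec:regular}, $\ez$ equals the efficiency $Z$ of rejection sampling from the prior, up to constants.

\subsection{Rejection Sampling on a Shifted Lattice}

Let $\II$ be a nonempty list of $k$-element sets of parameters that might be used to tune the observables. Without physical input, one takes all $\binom dk$ sets. Given $I\in\II$, we write $\theta=(u,v)$, where $v$ holds the parameters in $I$ and $u$ the other $m$.

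To avoid double counting, each point is assigned to one set. For a $k\times k$ matrix let $\lambda(J)=\min_{|x|=1}|Jx|$. Fix a step $\ell\le1/2$ that is a power of $1/2$. Form the finite-difference Jacobian $\hat J$ of $X$ at $\theta$ from the $d$ neighbors $\theta\pm\ell e_i$, taking the plus sign when $\theta_i\le1/2$. The \emph{owner} $I(\theta)$ is the first set in $\II$ whose columns maximize $\lambda(\hat J_I)$.

A \emph{trial} draws, independently and uniformly, a set $I$, a value $u$, a dyadic cube $V_1\subset[0,1]^k$ of side $\ell$, and a shift $\omega\in[0,\tau)^k$. From these it computes a smaller box $V_{R+1}\subset V_1$, as described below. It evaluates
\begin{equation}
W(v)=w(u,v)\,\mathbf{1}[I(u,v)=I]
\end{equation}
at the points of $(\omega+\tau\mathbb{Z}^k)\cap V_{R+1}$. It returns $(u,v)$ with probability $W(v)/\max\{K,\sum W\}$, where $K$ is a constant, and otherwise returns nothing.

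Almost every $\theta=(u,v)$ can be returned by only one choice of the random inputs: $I=I(\theta)$, the given $u$, the cube containing $v$, and $\omega=v\bmod\tau$. These inputs have density $|\II|^{-1}\ell^k\tau^{-k}$. The returned point therefore has the sub-probability density
\begin{equation}
\label{eq:density}
\frac{\ell^k\,w(\theta)\chi(\theta)}{|\II|K\ez},\qquad
\chi(\theta)=\frac{K\,\mathbf{1}[v\in V_{R+1}]}{\max\{K,\sum W\}}\le1,
\end{equation}
with $\chi$ evaluated for that choice of inputs. If $\chi=1$ at viable points, the output follows $\pi$ exactly. No Jacobian weight has to be estimated, because the number of lattice points inside the window supplies it.

\subsection{Sequential Lattice Refinement}

The training rounds serve only to shrink the box. Fix an integer $s\ge2$, mesh sizes $\ell\ge h_1\ge\dots\ge h_R$ that are powers of $1/2$, and radii $\beta_r$. The algorithm has two modes. In \emph{solo} mode, $U_r=\{u\}$. In \emph{shared} mode, $U_r$ is the dyadic cube of side $h_r$ that contains $u$, so that nearby trials reuse the same calls. In both modes $U_{R+1}=\{u\}$, and $u_r$ denotes the center of $U_r$.

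One trial is given in Alg.~(\ref{alg:slr}), with ties broken by a fixed rule. We run $T$ trials side by side and keep the first $M$ returned points. Sharing only avoids repeating a deterministic calculation, so the trials remain independent.

\begin{algorithm}[H]
\caption{Sequential Lattice Refinement (SLR)}\label{alg:slr}
\begin{algorithmic}
\State Draw $I$, $u$, $V_1$ and $\omega$.
\For{$r=1,\dots,R$}
\State List the closed dyadic subcubes $c\subset V_1$ of side $h_r$ that meet $V_r$.
\State On each $U_r\times c$, call the simulator on a grid with $s$ equally spaced nodes per varying coordinate.
\State Let $\hat X_c$ be the tensor-product polynomial interpolant.
\State Let $v_r$ minimize $|\hat X_c(u_{r+1},v)|$ over all listed $c$ and $v\in c$.
\State Set $V_{r+1}=\{v\in V_1:|v-v_r|\le\beta_{r+1}\}$.
\EndFor
\State Compute $W(v)$ on $(\omega+\tau\mathbb{Z}^k)\cap V_{R+1}$ in one batch.
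\State Return $(u,v)$ with probability $W(v)/\max\{K,\sum W\}$.
\end{algorithmic}
\end{algorithm}

\section{Regular Simulators}
\label{sec:regular}

Some assumption is necessary, since the viable set of an arbitrary simulator can be found only by blind search. Ours is local. Fix $L\ge2$, $0<\kappa\le1/2$ and $\rho>0$. We call $\theta$ \emph{regular} if, on the points of $\Theta$ within distance $\rho$ of $\theta$, there is a $C^s$ map $F$ such that
\begin{enumerate}
\item $|X-F|\le\tau$;
\item all partial derivatives of $F$ of orders $1,\dots,s$ are bounded by $L$;
\item $\lambda(\partial_IF(\theta))\ge\kappa$ for some $I\in\II$.
\end{enumerate}
The first condition allows numerical noise as large as the window. The last says that the observables can be varied independently.

Fix also $0<\zeta\le\frac12\int g$. The class $\mathcal{C}$ consists of the simulators for which $Z\ge\zeta\ez$ and every viable point is regular. The viable region may have many components, the useful set $I$ may change from place to place, and $b$ may be arbitrarily rough. Far from the viable region, $X$ may be discontinuous.

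We can now set the constants of SLR. Let $p=k$ in solo mode and $p=d$ in shared mode. Let $\ell$ be the largest power of $1/2$ not exceeding $\min\{1/2,\rho,\kappa/(8kpL)\}$. We assume from here on that $\tau\le\kappa\ell/(32k)$. With $\Lambda$ the Lebesgue constant for $s$ equally spaced nodes, $\Gamma=(pL+1)\Lambda^p$ and $h_{R+1}=0$, we put
\begin{align}
K&=(1+8/\kappa)^k,\qquad T=\left\lceil\frac{16|\II|KM}{\zeta\ell^k}\right\rceil,\label{eq:KT}\\
\beta_{r+1}&=\frac4\kappa\left[2\tau+(p-k)Lh_{r+1}+\Gamma(h_r^s+\tau)\right].\label{eq:beta}
\end{align}
The mesh sizes are given in Eqn.~(\ref{eq:mesh}).

\begin{lemma}\label{lem:safe}
With these constants, $\chi(\theta)=1$ at almost every regular viable point.
\end{lemma}

\section{Optimal Benefits from Sequential Rounds}
\label{sec:benefits}

\subsection{Setup}

Following Ref.~\cite{source}, we allow $R\ge0$ training batches and one inference batch. An \emph{$R$-round sampler} is any randomized algorithm that makes at most $N$ calls in $R+1$ batches, each chosen using the earlier answers. It outputs $M$ of the evaluated points or declares failure. It is \emph{valid} if, for every simulator in $\mathcal{C}$, its output is within total variation distance $1/2$ of $M$ independent draws from $\pi$. Let $N_R$ be the smallest $N$ for which a valid sampler exists.

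We count all calls, because the efficiency of the last batch alone can be misleading. For example, one more batch that re-evaluates the output of SLR has efficiency exactly one.

Let $q=sk/d$, and for $j=0,\dots,R$ define
\begin{equation}
A_j=s^{R-j}\sum_{i=1}^jq^i,\qquad B_j=\sum_{i=0}^{R-j}s^i .
\end{equation}
The cost per sample will be governed by
\begin{equation}
\label{eq:nR}
n_R=\max\Big\{1,\ \min_{0\le j\le R}\big(\ez M^{A_j}\big)^{-1/(A_j+B_j)}\Big\}.
\end{equation}
The $j$th term describes $j$ rounds in which the trials share a common map of the viable region, followed by $R-j$ rounds in which each trial refines its own point.

\subsection{Results}

\begin{theorem}\label{thm:main}
There are constants $c,C>0$, independent of $M$, $\tau$ and $R$, such that
\begin{equation}
\frac{c\,Mn_R}{(R+1)^{sk+1}}\le N_R\le C(R+1)\,Mn_R .
\end{equation}
Shared-mode SLR attains the upper bound. It returns $M$ points with probability at least $1-e^{-3M}$, and given this event they are exactly independent draws from $\pi$. The lower bound holds even if each call also returns all derivatives of $X$.
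\end{theorem}

Since $q<s$, we have $A_j+B_j\le B_0$, and hence $\ez^{-1/B_0}/M\le n_R\le\ez^{-1/B_0}$. At fixed $M$ and $R$ the optimal cost is thus of order
\begin{equation}
\label{eq:headline}
\ez^{-1/(1+s+\dots+s^R)} .
\end{equation}
The exponent falls geometrically with the number of rounds. Taking $R=\lceil\log_s\ln(1/\ez)\rceil$ gives $n_R\le e$, and so $O(\ln\ln(1/\ez))$ calls per sample. Conversely, $B_0\le2s^R$, so a total cost polynomial in $\ln(1/\ez)$ requires $R\ge(1-o(1))\log_s\ln(1/\ez)$.

The constant $C$ grows exponentially with $d$. Solo mode avoids this while keeping the rate~(\ref{eq:headline}). The next result also describes what happens when regularity fails.

\begin{theorem}\label{thm:solo}
On any simulator, solo-mode SLR makes at most
\begin{equation}
C'\,|\II|\,(R+d)\,M\,\ez^{-1/B_0}
\end{equation}
calls. Here $C'$ is bounded by a polynomial in $L,\kappa^{-1},\rho^{-1},\zeta^{-1}$ that depends only on $k$ and $s$. If $|\II|=1$, the factor $R+d$ can be replaced by $R+1$.

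Suppose that $Z\ge\zeta\ez$ and that a set of regular points has posterior mass at least $1-\eta$, with $\eta\le1/2$. Then, with probability at least $1-e^{-3M}$, SLR returns $M$ viable points. Given this event, they are independent draws from a distribution within total variation distance $\eta$ of $\pi$.
\end{theorem}

In particular, if one set of tuning parameters works throughout, the bound does not depend on $d$ at all. Asymptotically, the regularity constants need not be known either.

\begin{corollary}\label{cor:generic}
Suppose that almost every $\theta$ has a neighborhood on which $X$ is $C^s$ with a Jacobian of rank $k$. Let $P$ be the density of $X(\theta)$ under the measure $b(\theta)\,d\theta$. Fix $R$, and run solo-mode SLR with all $\binom dk$ sets and $L=\kappa^{-1}=\rho^{-1}=\zeta^{-1}=\ln(1/\tau)$. For almost every measured value $X_0$ with $P(X_0)>0$, the conclusions of Theorem~\ref{thm:solo} hold with $\eta\to0$ as $\tau\to0$, at a cost of $M\ez^{-1/B_0}[\ln(1/\ez)]^{O(1)}$ calls.
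\end{corollary}

We now compare with existing methods. A \emph{learned-proposal method} makes $D\ge1$ training calls, in any number of rounds, and then fixes a distribution $\nu$ on $\Theta$. Points drawn from $\nu$ are evaluated and then kept or discarded. This describes the sampling stage of SNRE, of its truncated variant~\cite{tmnre}, of neural posterior estimation and of iterated flows, for any architecture. We say that $\nu$ is \emph{faithful with efficiency $\varepsilon$} if a draw is kept with probability at least $\varepsilon$ and the law of a kept point is within total variation distance $1/2$ of $\pi$.

\begin{theorem}\label{thm:learned}
Let $\gamma=sk/m$. Suppose that for every simulator in $\mathcal{C}$, with probability at least $1/2$, a learned-proposal method produces a $\nu$ that is faithful with efficiency $\varepsilon$. Then
\begin{equation}
\varepsilon\le C''\ez D^{\gamma},
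\end{equation}
with $C''$ depending only on $d,k,s$. Its budget $N=D+M/\varepsilon$ therefore satisfies, for some $c''>0$,
\begin{equation}
\label{eq:learned}
N/M\ge c''\big(\ez M^\gamma\big)^{-1/(1+\gamma)} .
\end{equation}
The same holds for importance weighting, with $\varepsilon$ a lower bound on the effective sample fraction $(\int\pi^2/\nu)^{-1}$.
\end{theorem}

If $d>2k$ and $R\ge2$, then $A_1=s^Rk/d>\gamma$ and $B_1>1$. Compare the $j=1$ term of Eqn.~(\ref{eq:nR}) with Eqn.~(\ref{eq:learned}). For $M$ of order $\ez^{-\alpha}$, with any $0\le\alpha<1/\gamma$, SLR is cheaper than every such method by a positive power of $1/\ez$. The reason is that a learned proposal must locate the viable region over most of its extent, whereas SLR locates it only where a sample will be drawn.

\section{Application to pMSSM}
\label{sec:pmssm}

\subsection{Setup}

The scan of Ref.~\cite{source} has $d=15$ parameters and $k=3$ two-sided constraints, on $\Omega_\chi h^2$, $m_h$ and $a_\mu^{\rm SUSY}$. The Xenon1T limit enters through $b$. We take the smallest allowed smoothness, $s=2$, so that $q=2/5$ and $\gamma=1/2$.

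A natural candidate for $\II$ is $\{A_t,\tan\beta,M_{r_2}\}$, which control the Higgs mass, the magnetic moment and smuon coannihilation, respectively. Corollary~\ref{cor:generic} does not rely on this choice, and it tolerates kinks at thresholds and level crossings. The 2025 Standard Model prediction for $a_\mu$ agrees with experiment~\cite{wp25}. A current scan could therefore move $a_\mu$ into $b$ and use $k=2$, without any change to the theorems.

\subsection{Results}

Table~\ref{tab:rates} lists the exponents for the values of $R$ used in Ref.~\cite{source}. For $R\ge1$, Eqn.~(\ref{eq:nR}) gives a bounded cost per sample exactly when $\ez M^{\max_jA_j}$ is bounded below. For $j\ge1$ we have $A_{j+1}/A_j\le(1+q)/s<1$, so the maximum is $A_1=2^R/5$.

\begin{table}[ht]
\begin{tabular}{@{}lcc@{}}
\toprule
Method & Cost at fixed $M$ & Threshold $M$\\
\midrule
Prior scan & $\ez^{-1}$ & none\\
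Learned proposal, any $R$ & $\gtrsim\ez^{-2/3}$ & $\gtrsim\ez^{-2}$\\
SLR, $R=1$ & $\ez^{-1/3}$ & $\ez^{-5/2}$\\
SLR, $R=3$ & $\ez^{-1/15}$ & $\ez^{-5/8}$\\
SLR, $R=5$ & $\ez^{-1/63}$ & $\ez^{-5/32}$\\
SLR, $R=10$ & $\ez^{-1/2047}$ & $\ez^{-5/1024}$\\
\bottomrule
\end{tabular}
\caption{Worst-case scaling for $d=15$, $k=3$, $s=2$, with constants omitted. The last column is the sample size above which the cost per sample is bounded. No sampler with the same $R$ improves on the SLR rows.}
\label{tab:rates}
\end{table}

These exponents are not predictions of run time. The lower bounds concern the worst simulator in $\mathcal{C}$, and the pMSSM may be easier. We have not determined $L$, $\kappa$ or $\rho$ for micrOMEGAs, and the constants in Eqns.~(\ref{eq:KT}) and (\ref{eq:beta}) are conservative and large. For the fairly wide windows of Ref.~\cite{source} they may outweigh the gain in the exponent. The advantage grows as the windows narrow.

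\section{Conclusions}
\label{sec:conclusion}

We found the optimal number of model evaluations for sampling a narrowly constrained theory space, up to constants, for every sample size and fixed number of rounds. The gain from sequential rounds, observed in Ref.~\cite{source} as a factor of about three, can be a power of the prior efficiency, and it can be obtained with exact, independent samples. Filtering a learned proposal cannot deliver the full gain in general, however the network is trained.

Future work could test SLR on a spectrum calculator and reduce its constants. Networks could help with this, since Eqn.~(\ref{eq:density}) holds for any rule that selects the final box, and exactness requires only that $\chi=1$ at viable points.

\appendix

\section{Analysis of SLR}

\subsection{Proof of Lemma~\ref{lem:safe}}

Let $\theta^*=(u,v^*)$ be regular and viable, with smooth map $F$. Consider the trial with $I=I(\theta^*)$, this $u$, and $v^*\in V_1$. We use repeatedly that changing each entry of a matrix by at most $\epsilon$ changes $\lambda$ by at most $k\epsilon$.

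Each entry of $\hat J$ differs from the corresponding derivative of $F$ at $\theta^*$ by at most $L\ell/2+2\tau/\ell\le\kappa/(8k)$. Some set in $\II$ thus has $\lambda(\hat J_I)\ge7\kappa/8$, and the owner has $\lambda(\partial_IF(\theta^*))\ge3\kappa/4$.

On $U_1\times V_1$, the entries of $\partial_IF$ differ from their values at $\theta^*$ by at most $pL\ell\le\kappa/(8k)$. Integrating along a segment gives
\begin{equation}
\label{eq:inj}
|F(u',v)-F(u',v')|\ge\tfrac\kappa2|v-v'|
\end{equation}
for $u'\in U_1$ and $v,v'\in V_1$. Every lattice point with $W>0$ has $|F|\le2\tau$, so any two of them are within $8\tau/\kappa$. There are at most $K$ such points, and $\sum W\le K$.

It remains to show that $v^*\in V_{R+1}$. Interpolation in one variable at $s$ nodes has error at most $Lh_r^s$ and operator norm $\Lambda$. Applying it successively in the $p$ variables gives an error of at most $p\Lambda^{p-1}Lh_r^s$. The noise $X-F$ adds at most $\Lambda^p\tau$. Hence, on each $U_r\times c$,
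\begin{equation}
|\hat X_c-F|\le e_r:=\Gamma(h_r^s+\tau).
\end{equation}
Suppose that $v^*\in V_r$, so that $v^*$ lies in a listed cube. We have
\begin{equation}
|F(u_{r+1},v^*)|\le\Delta:=2\tau+(p-k)Lh_{r+1}.
\end{equation}
Since $v_r$ is a minimizer, $|F(u_{r+1},v_r)|\le\Delta+2e_r$. Eqn.~(\ref{eq:inj}) gives $|v_r-v^*|\le4(\Delta+e_r)/\kappa=\beta_{r+1}$, so $v^*\in V_{r+1}$. Induction on $r$ completes the proof. \qed

\subsection{Distribution of the output}

By Eqn.~(\ref{eq:density}), returned points are independent with density $\pi'\propto\pi\chi$. If regular points have mass at least $1-\eta$, Lemma~\ref{lem:safe} gives $\bar\chi=\int\pi\chi\ge1-\eta$. Since $\pi\ge\bar\chi\pi'$, the total variation distance between $\pi$ and $\pi'$ is at most $\eta$. On $\mathcal{C}$ it is zero.

A trial succeeds with probability $\ell^kZ\bar\chi/(|\II|K\ez)$. This is at most one, which shows that $Z=O(\ez)$ on $\mathcal{C}$. If $Z\ge\zeta\ez$ and $\eta\le1/2$, the number of successes is binomial with mean at least $8M$. By the Chernoff bound, it falls below $M$ with probability at most $e^{-49M/16}\le e^{-3M}$.

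\subsection{Choice of scales}

For $n\ge1$, set $\delta_0=1$ and define $t_r$, $G_r$ and $\delta_r$ by
\begin{equation}
\label{eq:scales}
\begin{gathered}
G_r\,(\delta_{r-1}/t_r)^k=nM,\\
G_r=\min\{M,t_r^{-m}\},\qquad\delta_r=t_r^s .
\end{gathered}
\end{equation}
The left side of the first equation decreases strictly from infinity to zero as $t_r$ grows, so $t_r$ is well defined.

\begin{lemma}\label{lem:scales}
We have $t_r\le\delta_{r-1}n^{-1/k}$. For $n=n_R$ we have $\delta_R^k\le n\ez$, with equality if $n_R>1$.
\end{lemma}

\begin{proof}
Put $y_r=\delta_r^k$. Solving Eqn.~(\ref{eq:scales}) gives
\begin{equation}
y_r=\min\left\{\Big(\frac{y_{r-1}}{n}\Big)^s,\ \Big(\frac{y_{r-1}}{nM}\Big)^q\right\}.
\end{equation}
The first branch gives the bound on $t_r$, which also shows that $t_r$ is nonincreasing. The second branch is active when $t_r^{-m}\le M$, and so for an initial run of rounds. Both branches increase with $y_{r-1}$, so any other sequence of branches gives a value at least as large. Using the second branch $j$ times and then the first $R-j$ times, we find
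\begin{equation}
\frac{y_R}{n}=\min_{0\le j\le R}n^{-(A_j+B_j)}M^{-A_j}.
\end{equation}
This is continuous and strictly decreasing in $n$. It equals $\ez$ when $n$ is the inner minimum in Eqn.~(\ref{eq:nR}).
\end{proof}

Shared mode uses these scales with $n=n_R$. Solo mode uses $n=\ez^{-1/B_0}$, $t_r=\delta_{r-1}n^{-1/k}$ and $\delta_r=t_r^s$, which gives $\delta_R^k=n\ez$. In both modes, $h_r$ is the largest power of $1/2$ with
\begin{equation}
\label{eq:mesh}
h_r\le\ell\max\{t_r,\tau\}.
\end{equation}

\subsection{Number of calls}

Put $\beta_1=\ell$. Since $h_r^s\le\delta_r+\tau$, Eqn.~(\ref{eq:beta}) gives $\beta_r=O(\tau+h_r+\delta_{r-1})$. Using also $t_r\le\delta_{r-1}$, one trial makes at most
\begin{equation}
s^p(2\beta_r/h_r+2)^k=O\big((\delta_{r-1}/t_r)^k\big)
\end{equation}
calls in round $r$. Its final lattice has at most $(2\beta_{R+1}/\tau+1)^k=O(n)$ points, each costing $d+1$ calls. If $|\II|=1$, the owner need not be computed and each costs one call.

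In solo mode $(\delta_{r-1}/t_r)^k=n$ and $p=k$. The implied constants, and $T/(|\II|M)$, are then polynomially bounded in $L,\kappa^{-1},\rho^{-1},\zeta^{-1}$ and independent of $d$. Multiplying by $T$ proves Theorem~\ref{thm:solo}.

In shared mode, the calls of round $r$ depend only on $(I,V_1,U_r)$. This follows by induction, because $U_{r+1}$ determines both $U_r$ and $u_{r+1}$. The number of distinct triples is at most $\min\{T,|\II|\ell^{-k}h_r^{-m}\}=O(G_r)$. By Eqn.~(\ref{eq:scales}), each round costs $O(nM)$, as does the final batch. This proves the upper bound in Theorem~\ref{thm:main}. \qed

\section{Lower Bounds}

\subsection{A random simulator}

Let $\mu$ be the largest power of $1/2$ with $\mu\le1/[64m(R+1)]$, and let $n=n_R$. A valid sampler outputs $M$ distinct evaluated points with positive probability, so $N\ge M$. This proves the lower bound of Theorem~\ref{thm:main} when $n<(2/\mu)^k$. We therefore assume $n\ge(2/\mu)^k$.

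Take the scales of Eqn.~(\ref{eq:scales}). In this appendix $h_0=1$, and $h_r$ is the power of $1/2$ in $(t_r/2,t_r]$. Lemma~\ref{lem:scales} gives
\begin{equation}
\label{eq:nest}
h_r\le\mu h_{r-1},\qquad \tau=\delta_Rn^{-1/k}\le\mu h_R .
\end{equation}

Fix $I\in\II$ and write $\theta=(u,v)$. We build a tree of cells in $u$ space. The root $O$, at level 0, is $[0,1]^m$ and is its own core. The cells of level $r$ are the open dyadic cubes of side $h_r$ inside the cores of level $r-1$. The \emph{core} of such a cell is the concentric closed cube of side $(1-2\mu)h_r$. We call $u$ \emph{deep} if it lies in a core of level $R$. The deep values have volume $(1-2\mu)^{mR}\ge31/32$.

For each cell $Q$ of level $r$, draw $\xi_Q$ independently and uniformly from $[-a\delta_r,a\delta_r]^k$, where $a=c_0\mu^s$ and $c_0$ is a small constant. Put $z_O=(\frac12,\dots,\frac12)+\xi_O$, and $z_Q=z_{Q'}+\xi_Q$ when $Q$ has parent $Q'$.

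Let $\phi_Q$ be a smooth function with values in $[0,1]$, compactly supported in $Q$ and equal to one on its core. We can choose it with derivatives of order $i\le s$ bounded by $O((\mu h_r)^{-i})$. Let $\psi$ be a fixed smooth function with values in $[0,1]$, compactly supported in $(-1,1)^k$ and equal to one on $[-\frac12,\frac12]^k$. Set $b=1$ and
\begin{equation}
X(u,v)=v-z_O-\sum_{r=1}^R\sum_{Q}\xi_Q\,\phi_Q(u)\,\psi\Big(\frac{v-z_{Q'}}{h_r}\Big),
\end{equation}
where the inner sum runs over level $r$. The term for $Q$ is compactly supported in
\begin{equation}
S_Q=Q\times\{v:|v-z_{Q'}|<h_r\}.
\end{equation}

Since $\delta_r\le(2h_r)^s$, we can choose $c_0=c_0(d,k,s)$ so that $|\xi_Q|\le h_r/8$ and all derivatives of orders $1,\dots,s$ of each term in the sum are at most $1/(4k^2)$. By Eqn.~(\ref{eq:nest}), the set $S$ of each child of $Q$ lies inside $S_Q$, in the region where the term for $Q$ is constant. At any point, at most one term therefore has nonzero derivatives. Three properties follow.

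(i) The matrix $\partial_vX$ is within $1/(4k)$ of the identity in operator norm. Hence $\lambda(\partial_vX)\ge3/4$, the map $v\mapsto X(u,v)$ is a diffeomorphism of $\mathbb{R}^k$, and its determinant lies in $[3/4,4/3]$. Every point is regular, with $F=X$.

(ii) If $|X|\le\tau$, then $|v-z_O|\le\tau+\sum_{r\ge1}h_r/8\le1/4$, so $v\in[0,1]^k$. Changing variables shows that $\int w(u,v)\,dv$ lies between $3/4$ and $4/3$ times $\ez\int g$. Thus the simulator belongs to $\mathcal{C}$, and the posterior density of $u$ is at most 2.

(iii) If $u$ is in the core of a cell $Q$ of level $R$, then $X(u,z_Q)=0$. By (i), every viable $(u,v)$ has $|v-z_Q|<2\tau$. For $R\ge1$, Eqn.~(\ref{eq:nest}) then places it in $S_Q$.

\subsection{What each batch can find}

Call a cell $Q$ of level $r$ \emph{untouched} if no call in batches $1,\dots,r$ lies in $S_Q$. The root is untouched. Put $h_{R+1}=2\tau$ and $G_{R+1}=M$. A call $(u,v)$ in batch $r+1$ is a \emph{hit} if $u$ lies in an untouched cell $Q$ of level $r$ and $|v-z_Q|<h_{r+1}$. Let $H_r$ be the number of hits in batch $r$.

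Fix $Q$ of level $r$. Condition on the random seed of the sampler and on all $\xi$ except those of $Q$ and its descendants. For $r\ge1$ this fixes $S_Q$, and it fixes $X$ and all its derivatives outside $S_Q$. By induction over the batches, it determines whether $Q$ is untouched and, if so, all calls of batch $r+1$. For $r=0$ the seed alone determines the first batch.

Since $\xi_Q$ remains uniform, each call of batch $r+1$ with $u$ in an untouched $Q$ is a hit with probability at most $(h_{r+1}/a\delta_r)^k$. By Eqns.~(\ref{eq:scales}) and (\ref{eq:nest}), this is at most $(2/a)^kG_{r+1}/(nM)$ for every $r=0,\dots,R$. Summing over calls gives
\begin{equation}
\label{eq:hits}
\mathbb{E}\sum_{r=1}^{R+1}\frac{H_r}{G_r}\le\Big(\frac2a\Big)^k\frac{N}{nM}.
\end{equation}

Now take an evaluated viable point with $u$ deep, and let $Q_0\supset\dots\supset Q_R$ be the cells containing $u$. If $Q_R$ is untouched, then by (iii) the point was called in batch $R+1$ and is itself a hit. Otherwise, let $Q_r$ be the first of these cells that is touched. Because $Q_{r-1}$ is untouched, a call that touches $Q_r$ belongs to batch $r$ and is a hit. Thus $Q_r$ contains the $u$ coordinate of a hit of batch $r$.

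\subsection{Posterior samples require many hits}

Given $M$ points and $1\le r\le R$, let $Y_r$ be the sum, over cells of level $r$, of the squared number of points with $u$ in that cell. Put $Y_{R+1}=M$. For independent draws from $\pi$, property (ii) gives $\mathbb{E}Y_r\le M+2M^2h_r^m$ for $r\le R$. Hence $G_r\mathbb{E}Y_r\le3M^2$ for all $r$.

Call a sample \emph{typical} if its points are distinct and viable, at least $M/2$ of them are deep, and
\begin{equation}
\sum_{r=1}^{R+1}G_rY_r\le24(R+1)M^2 .
\end{equation}
A posterior draw fails to be deep with probability at most $1/16$. By Markov's inequality, each of the last two conditions fails with probability at most $1/8$. Independent posterior draws are therefore typical with probability at least $3/4$, and the output of a valid sampler with probability at least $1/4$.

For $r\le R$, the hits of batch $r$ mark at most $H_r$ cells of level $r$. By the Cauchy--Schwarz inequality, these cells contain at most $\sqrt{H_rY_r}$ output points. At most $\min\{H_{R+1},M\}\le\sqrt{H_{R+1}Y_{R+1}}$ outputs are hits of the last batch. Every deep output is of one of these kinds, so a typical output satisfies
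\begin{equation}
\frac{M^2}{4}\le\Big(\sum_r\sqrt{H_rY_r}\Big)^2\le24(R+1)M^2\sum_r\frac{H_r}{G_r}.
\end{equation}
The left side of Eqn.~(\ref{eq:hits}) is thus at least $1/[384(R+1)]$, and
\begin{equation}
N\ge\frac{(a/2)^k\,nM}{384(R+1)} .
\end{equation}
Since $a$ is of order $(R+1)^{-s}$, Theorem~\ref{thm:main} follows. \qed

\subsection{Proof of Theorem~\ref{thm:learned}}

Use the construction above with one level and $\mu$ as for $R=1$. Now let $h_1=h$ be the largest power of $1/2$ with $h^m\le1/(32D)$, and let $\delta_1=h^s$. Properties (i) and (ii), and the bound $|v-z_Q|<2\tau$ in (iii), still hold, since with one level they do not need Eqn.~(\ref{eq:nest}).

Call a level-1 cell \emph{unvisited} if no training call has $u$ in it. Let $E$ be the set of $(u,v)$ with $u$ in the core of an unvisited cell $Q$ and $|v-z_Q|<2\tau$. At most $D$ cells are visited, so
\begin{equation}
\pi(E)\ge1-2\left(\tfrac1{32}+Dh^m\right)\ge\tfrac78 .
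\end{equation}
If $\nu$ is faithful, kept points lie in $E$ with probability at least $3/8$, and so $\nu(E)\ge3\varepsilon/8$. For importance weighting, the Cauchy--Schwarz inequality gives $\nu(E)\ge\varepsilon\,\pi(E)^2\ge3\varepsilon/8$. In both cases $\mathbb{E}\,\nu(E)\ge3\varepsilon/16$.

On the other hand, the seed and the variables other than $\xi_Q$ determine whether $Q$ is unvisited and, if so, they determine $\nu$. Averaging over $\xi_Q$ and summing over cells gives $\mathbb{E}\,\nu(E)\le(2\tau/ah^s)^k$. Since $h>\frac12(32D)^{-1/m}$, we obtain $\varepsilon\le C''\ez D^\gamma$. Finally, $N\ge D$ and $N\ge M/\varepsilon$ imply $N^{1+\gamma}\ge M/(C''\ez)$, which is Eqn.~(\ref{eq:learned}). \qed

\section{Proof of Corollary~\ref{cor:generic}}

Let $\Theta_j$ be the set of points satisfying the regularity conditions with $F=X$ and $L=\kappa^{-1}=\rho^{-1}=j$. These sets increase to a set of full measure. Under a local submersion the preimage of a null set is null, so the density $P$ exists. Let $P_j$ be the corresponding density for the measure $b\,\mathbf{1}[\theta\notin\Theta_j]\,d\theta$. The $P_j$ decrease and their integrals tend to zero, so $P_j\to0$ almost everywhere.

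Almost every $X_0$ has $P_j(X_0)\to0$ and is a Lebesgue point of $P$ and of all the $P_j$. Center the windows at such a point with $P(X_0)>0$. As $\tau\to0$,
\begin{equation}
\frac Z\ez\to P(X_0)\int g,\qquad\pi(\Theta\setminus\Theta_j)\to\frac{P_j(X_0)}{P(X_0)} .
\end{equation}
For small $\tau$ we therefore have $Z\ge\zeta\ez$, and the condition $\tau\le\kappa\ell/(32k)$ holds. Once $\ln(1/\tau)\ge j$, every point of $\Theta_j$ is regular for the constants used by the algorithm. Since $j$ is arbitrary, $\eta\to0$. The constant $C'$ in Theorem~\ref{thm:solo} is polynomial in $\ln(1/\tau)$, which gives the stated cost. \qed

\end{document}
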